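\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\reals}{\mathbb R}
\newcommand{\NC}{\operatorname{NC}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\En}{\mathcal E}
\newcommand{\set}[1]{\left\lbrace #1 \right\rbrace}

\begin{document}
\title{Curvature of chains in cotransversal lattices and lattices of noncrossing partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the orthoscheme complex of the lattice of flats of every cotransversal matroid is CAT(0), and that its distances are the optimal values of an explicit convex program.
The proof averages two geodesics by Minkowski addition and estimates the result by counting crossings with lines.
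As a consequence, for every $n$ and every triangulation of the $n$-gon, the noncrossing partitions carried by the triangulation form a CAT(0) complex.
We determine which series-parallel graphs give CAT(0) complexes, and do the same for planar sets of at least seven points which are not in convex position.
The Brady--McCammond conjecture for the full noncrossing partition lattice remains open.
\end{abstract}

\maketitle

\section{Introduction}
The chains in the noncrossing partition lattice of a finite Coxeter group were counted recursively by Reading~\cite{Reading}.
The uniform proofs of the product formulas which were missing in that paper have since been found; see \cite{CD,DJV,GLTW}.
One motivation given in~\cite{Reading} for studying maximal chains is that they label the top cells of a classifying space for the Artin group.
For the lattice $\NC_n$ of noncrossing partitions of the vertices of a convex $n$-gon, this is Brady's classifying space for the braid group~\cite{Brady}.
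The main open question about it concerns the way the chains fit together.

Let $L$ be a finite lattice with a strictly increasing integer function $\rho$, called rank, such that $\rho(\hat0)=0$.
The \emph{orthoscheme complex} $K(L)$ of Brady and McCammond~\cite{BM} has one Euclidean simplex for each chain, and the edge joining $a<b$ has length $\sqrt{\rho(b)-\rho(a)}$.
They conjectured that $K(\NC_n)$ is CAT(0), which would imply that braid groups are CAT(0) groups.
The conjecture is proved for $n\le7$ in \cite{BM,HKS,Jeong}.
In arbitrary rank, the CAT(0) property is known for modular lattices \cite{CCHO,HKS} and for modular semilattices~\cite{Hirai}.
The lattice $\NC_n$ is not modular when $n\ge4$.

This paper falls short of the conjecture.
Its main result establishes the CAT(0) property for a large class of non-modular lattices, of every rank.
A matroid on a finite set $E$ is \emph{cotransversal} if there are subsets $A_1,\ldots,A_m$ of $E$ such that the bases are the complements of the sets of distinct representatives of $A_1,\ldots,A_m$.
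These matroids are also known as strict gammoids \cite{IP,Mason}.

\begin{theorem}\label{main}
If $L$ is the lattice of flats of a cotransversal matroid, then $K(L)$ is {\rm CAT(0)}.
\end{theorem}

In a modular lattice, any two chains generate a distributive sublattice, and a geodesic is a straight segment in the corresponding polytope.
No such reduction is available here.
Instead, in Section~\ref{proof} we encode a geodesic by one convex function of time for each element of~$E$.
Given two geodesics with the same ends, we average the regions above these functions in the sense of Minkowski.
The outcome is again a geodesic, and its initial direction forces the two given geodesics to agree.
The ingredients from convex geometry, namely Crofton's formula and the linearity of support functions, are classical~\cite{Schneider}.
The coordinates we use are those of the Bergman fan~\cite{AK}.
Convexity of auxiliary functions along geodesics, proved by constructing shortcuts, is also used by Panov and Petrunin~\cite{PP} for a different space attached to the braid group.

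Section~\ref{app} contains the applications.
The first expresses distances as a convex program.
The others concern the \emph{bond lattice} $L_G$ of a simple graph $G$, which consists of the partitions of the vertices into connected blocks.
When $G$ triangulates the $n$-gon, $K(L_G)$ is a CAT(0) subcomplex of $K(\NC_n)$, and these subcomplexes cover $K(\NC_n)$.
When $G$ has no $K_4$ minor, $K(L_G)$ is CAT(0) exactly when $G$ has no induced subdivision of $K_{2,3}$.

Another way to cut down $\NC_n$ is to move the $n$ points.
For a finite set $P$ in the plane, let $\NC(P)$ be the lattice of partitions of $P$ whose blocks have disjoint convex hulls~\cite{CDHM}.
The rank of a partition is $|P|$ minus the number of blocks.
Dougherty and Root~\cite{DR} asked whether such lattices, for $P$ on the boundary of a convex polygon, could help in understanding the curvature of $K(\NC_n)$.
In Section~\ref{planar} we show that they are almost never CAT(0).

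\begin{theorem}\label{points}
Suppose $P$ has at least seven points and is not the vertex set of a convex polygon.
Then $K(\NC(P))$ is {\rm CAT(0)} if and only if some line contains all but at most one point of~$P$.
\end{theorem}

\section{Proof of the main theorem}\label{proof}
We first isolate the property of cotransversal matroids that is needed, and set up coordinates.
We then prove three lemmas about the energy of paths, and deduce the theorem.

Consider nonzero vectors indexed by $E$ and spanning a real vector space of dimension~$r$.
For $S\subseteq E$, let $\rho(S)$ be the dimension of the span of $S$, and let $Z(S)\subseteq\reals^E$ be the space of linear relations supported in~$S$.
Thus $\dim Z(S)=|S|-\rho(S)$.
A \emph{face basis} is a basis $z_1,\ldots,z_m$ of $Z(E)$ such that, for every flat $F$, the space $Z(F)$ is spanned by the $z_j$ supported in~$F$.
The following is a form of a standard fact (cf.\ \cite{IP,Mason}).

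\begin{lemma}\label{face basis}
After its loops are deleted, a cotransversal matroid is represented by vectors which have a face basis.
\end{lemma}
\begin{proof}
Choose $z_j\in\reals^E$ with support $A_j$, all nonzero entries being algebraically independent.
A maximal minor of the matrix with rows $z_j$ is nonzero exactly when its columns form a set of distinct representatives.
Hence the $z_j$ are independent, and the images of the unit vectors in $\reals^E/\langle z_1,\ldots,z_m\rangle$ represent the matroid.

Write $A_J=\bigcup_{j\in J}A_j$.
The rank of the columns outside a set $F$ is given by K\"onig's theorem, so
\[\dim Z(F)=\max_J\bigl(|J|-|A_J\setminus F|\bigr).\]
Let $F$ be a flat, let $J$ attain the maximum, and put $F'=F\cup A_J$.
Then $\dim Z(F')\ge|J|=\dim Z(F)+|F'\setminus F|$, so $\rho(F')\le\rho(F)$ and therefore $F'=F$.
Thus the $z_j$ with $j\in J$ are a basis of $Z(F)$.

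In particular this applies to the flat of loops.
Discarding the $z_j$ supported in that flat, and then deleting its coordinates, leaves a face basis.
\end{proof}

Deleting loops does not change the lattice of flats, so Theorem~\ref{main} follows from the next statement.

\begin{theorem}\label{vectors}
If $L$ is the lattice of flats of vectors which have a face basis, then $K(L)$ is {\rm CAT(0)}.
\end{theorem}

We quote two facts about a finite connected Euclidean simplicial complex from \cite[Chapter~I.7 and Theorem~II.5.4]{BH}.
First, geodesics exist, and each is a finite concatenation of segments in simplices.
Second, the complex is CAT(0) if and only if any two points are joined by only one geodesic.

It is convenient to enlarge $K(L)$ to a cone.
This construction applies to any $L$ as in the introduction, with $r=\rho(\hat1)$.
Let $X(L)$ be the set of weakly increasing right-continuous step functions $x\colon\reals\to L$ which begin at $\hat0$ and end at~$\hat1$.
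The \emph{heights} of $x$ are
\[v_k(x)=\min\set{s:\rho(x(s))\ge k},\qquad k=1,\ldots,r.\]
The heights identify the functions taking values in a given chain with a polyhedral cone in $\reals^r$, and we give $X(L)$ the resulting length metric.
The points with all heights in $[0,1]$ form $K(L)$.
Replacing each height by the nearest point of $[0,1]$ retracts $X(L)$ onto $K(L)$ without increasing lengths.
So $K(L)$ is isometrically embedded, and $X(L)$ is an increasing union of isometrically embedded rescaled copies of it.
In particular, $K(L)$ is CAT(0) if and only if $X(L)$ is.

From now on, functions and paths are continuous, piecewise linear and defined on $[0,1]$.
The \emph{energy} of a real function $f$ is $\En(f)=\int_0^1f'(t)^2\,dt$.
The energy of a path in $X(L)$ is the sum of the energies of its heights.
A path is \emph{optimal} if it has least energy among paths with the same ends.
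By the Cauchy--Schwarz inequality, a geodesic from $x$ to $y$ traversed at constant speed is optimal, with energy $d(x,y)^2$.
We use repeatedly that the total energy of a finite list of functions depends only on the multiset of their values at each time.
Indeed, between finitely many breakpoints and crossings, that multiset determines the functions up to order.

Now let $L$ be as in Theorem~\ref{vectors}, and let $A_j$ be the support of~$z_j$.
A vector $h\in\reals^E$ determines a point $\cl(h)\in X(L)$, whose value at $s$ is the flat spanned by $\set{e:h_e\le s}$.
We identify $X(L)$ with the set of those $h$ whose sublevel sets are all flats.
If $h$ is a path in $\reals^E$, then $\cl(h)$ is a path in $X(L)$, and at each time each of its heights is one of the~$h_e$.
Call $h$ \emph{convex} if every $h_e$ is a convex function of time.
For $A\subseteq E$ write $h_A=\max_{e\in A}h_e$, and define
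\begin{equation}\label{Phi}
\Phi(h)=\sum_{e\in E}\En(h_e)-\sum_{j=1}^m\En(h_{A_j}).
\end{equation}

\begin{lemma}\label{optimal}
Let $u$ be a path in $X(L)$.
\begin{enumerate}
\item[(i)] The energy of $u$ is $\Phi(u)$.
\item[(ii)] If $u$ is optimal, then $u$ is convex.
\item[(iii)] If $u$ is optimal, then the sum of its heights is an affine function of time.
\end{enumerate}
\end{lemma}
\begin{proof}
Every flat $F$ satisfies $|F|=\rho(F)+|\set{j:A_j\subseteq F}|$.
Apply this to the sublevel sets of $u(t)$.
It says that the multiset of the $u_e$ is the union of the multiset of heights and the multiset of the $u_{A_j}$.
This proves~(i).

Suppose $u_e$ is not convex, and let $f$ be the largest convex function below it.
Then $f$ has the same ends as $u_e$ and $\En(f)<\En(u_e)$, since $f$ arises by replacing arcs with chords.
Let $h$ be obtained from $u$ by replacing $u_e$ with~$f$.
At a fixed time, the sublevel set at level $s$ changes only when $f\le s<u_e$.
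In that case $e$ is added to a flat not containing it, so the rank increases by exactly one.
Hence the heights of $\cl(h)$ are those of $u$, with one copy of $u_e$ replaced by~$f$.
Thus $\cl(h)$ has less energy than $u$, which proves~(ii).

Finally, if $\bar v$ is the mean of the heights, the energy is $r\En(\bar v)+\sum_k\En(v_k-\bar v)$.
Adding one function to all coordinates keeps the path in $X(L)$ and changes only the first term.
This proves~(iii).
\end{proof}

We compute energies by counting crossings with lines.
Fix a number $M$ larger than the absolute value of every slope that occurs.
Let $N_f(p,q)$ be the number of times the graph of $f$ crosses the line $t\mapsto pt+q$.
For almost every $p$, we have $\int N_f(p,q)\,dq=\int_0^1|f'(t)-p|\,dt$.
Since $\int_{-M}^M|a-p|\,dp=M^2+a^2$ when $|a|\le M$, it follows that
\begin{equation}\label{Crofton}
\En(f)+M^2=\int_{-M}^M\int_\reals N_f(p,q)\,dq\,dp.
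\end{equation}

The next lemma compares $\Phi$ with energy for paths which leave $X(L)$.

\begin{lemma}\label{upper}
If $h$ is a convex path in $\reals^E$ with both ends in $X(L)$, then the energy of $\cl(h)$ is at most $\Phi(h)$.
\end{lemma}
\begin{proof}
Let $v_1,\ldots,v_r$ be the heights of $\cl(h)$.
Since $r=|E|-m$, Equation~(\ref{Crofton}) reduces the lemma to the inequality
\begin{equation}\label{count}
\sum_kN_{v_k}\le\sum_eN_{h_e}-\sum_jN_{h_{A_j}}
\end{equation}
for almost every line.
The union of the graphs of the $h_e$ is a finite plane graph with straight edges.
We may assume that the line avoids its vertices and is parallel to none of its edges.

Put $S(t)=\set{e:h_e(t)<pt+q}$.
This set changes finitely many times, and at each change it either only gains elements or only loses elements.
Define
\[\nu(t)=\dim Z(S(t))\qquad\text{and}\qquad\alpha(t)=|\set{j:A_j\subseteq S(t)}|.\]
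The three sums in (\ref{count}) are, in order, the total variations of $\rho(S(t))$, of $|S(t)|$ and of~$\alpha(t)$.
Both $\rho(S)$ and $\dim Z(S)$ are monotone in $S$, and they add up to~$|S|$.
So (\ref{count}) says that the total variation of $\alpha$ is at most that of~$\nu$.
The sets $S(0)$ and $S(1)$ are flats, so $\alpha$ and $\nu$ agree at both ends.
Writing $\alpha^+$ and $\nu^+$ for the sums of the upward jumps, it remains to show that
\[\alpha(0)+\alpha^+\le\nu(0)+\nu^+.\]

Because $h_{A_j}$ is convex, the times at which $A_j\subseteq S(t)$ form an interval.
Thus the left side is the number of indices $j$ such that $A_j\subseteq S(t)$ for some~$t$.
For each such index, $z_j$ belongs to the subspace $U=\sum_tZ(S(t))$.
The $z_j$ are independent, so the left side is at most $\dim U$.

On the other hand, build $U$ in order of time, starting from $Z(S(0))$.
When $S(t)$ shrinks, nothing is added.
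When it grows, the dimension increases by at most the jump of~$\nu$.
Hence $\dim U\le\nu(0)+\nu^+$.
\end{proof}

For a convex function $f$, let $f^*(p)=\max_{0\le t\le1}\,(pt-f(t))$ be its Legendre transform.
The function $f(t)-pt$ falls to its minimum $-f^*(p)$ and then rises, so
\[\int_0^1|f'(t)-p|\,dt=2f^*(p)+f(0)+f(1)-p.\]
Integrating over $p$ gives
\begin{equation}\label{Legendre}
\En(f)=2\int_{-M}^Mf^*(p)\,dp+2M\bigl(f(0)+f(1)\bigr)-M^2.
\end{equation}
Thus, when the ends are fixed, energy is an affine function of~$f^*$.
Moreover, of two convex functions $f\le g$ with the same ends, $f$ has the larger transform and so $\En(f)\ge\En(g)$.

The \emph{Minkowski average} of convex functions $f$ and $g$ is
\[(f\diamond g)(t)=\min\set{\tfrac12\bigl(f(s)+g(s')\bigr):s,s'\in[0,1],\ s+s'=2t}.\]
The region above its graph is half the Minkowski sum of the regions above the graphs of $f$ and~$g$.
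So it is convex and piecewise linear, its slopes are slopes of $f$ or of $g$, and $(f\diamond g)^*=\frac12(f^*+g^*)$.
If $f$ and $g$ have the same ends, then $f\diamond g$ has those ends too.
In that case, since $f$ and $g$ are linear near $0$,
\begin{equation}\label{initial}
(f\diamond g)(t)=\min\bigl(f(t),g(t)\bigr)\quad\text{for all sufficiently small }t.
\end{equation}

\begin{lemma}\label{average}
Let $u$ and $w$ be convex paths in $\reals^E$ with the same ends, and put $h_e=u_e\diamond w_e$.
Then $\Phi(h)\le\frac12\bigl(\Phi(u)+\Phi(w)\bigr)$.
\end{lemma}
\begin{proof}
By Equation~(\ref{Legendre}), $\En(h_e)=\frac12\bigl(\En(u_e)+\En(w_e)\bigr)$.
Let $A$ be one of the~$A_j$.
For $e\in A$ we have $u_e\le u_A$ and $w_e\le w_A$, and so $h_e\le u_A\diamond w_A$.
Therefore $h_A\le u_A\diamond w_A$.
These two functions are convex and have the same ends, so
\[\En(h_A)\ge\En(u_A\diamond w_A)=\tfrac12\bigl(\En(u_A)+\En(w_A)\bigr).\]
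The terms $\En(h_A)$ are the ones subtracted in Equation~(\ref{Phi}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{vectors}]
It is enough to show that two optimal paths $u$ and $w$ with the same ends coincide.
They are convex by Lemma~\ref{optimal}(ii), so we may define $h_e=u_e\diamond w_e$.
By Lemmas~\ref{upper}, \ref{average} and~\ref{optimal}(i), the energy of $\cl(h)$ is at most the common energy of $u$ and~$w$.
Thus $\cl(h)$ is optimal.
By Lemma~\ref{optimal}(iii), the paths $u$, $w$ and $\cl(h)$ have the same sum of heights at every time.

For small $t$, Equation~(\ref{initial}) gives $h_e(t)\le u_e(t)$ for all~$e$.
Hence at every level the flat of $\cl(h(t))$ contains the flat of $u(t)$, and $v_k(\cl(h(t)))\le v_k(u(t))$ for all~$k$.
As the sums agree, all the heights agree.
The two nested flats at each level then have the same rank, so they are equal.
Thus $\cl(h(t))=u(t)$, and in the same way $\cl(h(t))=w(t)$.

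We have shown that optimal paths with the same ends agree on an initial interval.
Let $[0,t_0]$ be the longest initial interval on which $u$ and $w$ agree.
If $t_0<1$, their restrictions to $[t_0,1]$ become optimal paths with the same ends after rescaling time.
These agree beyond $t_0$, a contradiction.
\end{proof}

\section{Applications of the main theorem}\label{app}

\subsection*{Distances}
The proof gives a formula for the metric which involves no choice of chains.

\begin{cor}\label{distance}
Let $L$ be as in Theorem~\ref{vectors}, and let $x,y\in K(L)$.
Then
\[d(x,y)^2=\min_h\Phi(h),\]
where $h$ ranges over all convex paths in $\reals^E$ from $x$ to~$y$.
In the coordinates $(h_e^*)_{e\in E}$, this is the minimum of a convex function on a convex set.
For every minimizer $h$, the path $\cl(h)$ is the geodesic from $x$ to~$y$.
\end{cor}
\begin{proof}
Lemma~\ref{upper} gives $\Phi(h)\ge d(x,y)^2$, with equality only if $\cl(h)$ is optimal.
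By Lemma~\ref{optimal}, the geodesic attains equality.
A convex combination of Legendre transforms is the transform of the corresponding weighted Minkowski average, and the proof of Lemma~\ref{average} applies with any weights.
\end{proof}

\subsection*{Noncrossing graphs}
The bond lattice $L_G$ is the lattice of flats of the vectors $\epsilon_i-\epsilon_j$, one for each edge $ij$ of~$G$.
A partition corresponds to the set of edges lying within its blocks, and $Z(S)$ is the cycle space of~$S$.

Suppose $G$ is drawn on the vertices of a convex $n$-gon with straight edges, no two of which cross.
Then every element of $L_G$ is a noncrossing partition, so $K(L_G)$ is a subcomplex of $K(\NC_n)$.
We give it its own length metric.

\begin{cor}\label{noncrossing}
If $G$ is a noncrossing graph on the vertices of a convex $n$-gon, then $K(L_G)$ is {\rm CAT(0)}.
As $G$ ranges over the triangulations of the polygon, these complexes cover $K(\NC_n)$.
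\end{cor}
\begin{proof}
The boundaries of the bounded faces of $G$ are a basis of its cycle space.
Let $C$ be a cycle contained in a flat~$F$.
No vertex lies inside $C$, so every edge inside $C$ joins two vertices of $C$ and therefore belongs to~$F$.
Thus $C$ is a sum of face boundaries supported in $F$, and Theorem~\ref{vectors} applies.

Now take a maximal chain in $\NC_n$.
Each time two blocks merge, draw a side of the convex hull of their union which joins one to the other.
This chord crosses none of the chords drawn earlier, because those lie in the hulls of the current blocks.
Extend the resulting tree to a triangulation~$G$.
Every block occurring in the chain is connected in $G$, so the chain lies in~$L_G$.
\end{proof}

These lattices need not be modular.
For example, in a quadrilateral, with or without a diagonal, the partitions $12|34$ and $23|14$ have rank $2$, while their meet and join have ranks $0$ and~$3$.

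\subsection*{Series-parallel graphs}
For negative results we use an obstruction due to Brady and McCammond~\cite{BM}, an instance of what they call a short spindle.
We recall the argument.

\begin{lemma}\label{spindle}
Suppose an interval of $L$, or of its dual, has rank $4$ and contains three elements of rank $1$ whose pairwise joins have rank $2$ and whose join has rank~$4$.
(Ranks are measured within the interval.)
Then $K(L)$ is not {\rm CAT(0)}.
\end{lemma}
\begin{proof}
Dualizing does not change $K(L)$.
For $a\le b$, consider the point of $X(L)$ which jumps to $a$, $b$ and $\hat1$ at levels $-1$, $0$ and~$1$.
A small neighborhood of it is isometric to a neighborhood of the origin in the cone $X([\hat0,a])\times X([a,b])\times X([b,\hat1])$.
So the CAT(0) property passes to intervals, and we may assume that the interval is all of~$L$.

The space $X(L)$ is the product of a line and the cone over a spherical complex $Y(L)$, whose simplices are the chains in $L\setminus\set{\hat0,\hat1}$.
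An edge from rank $i$ to rank $j>i$ has length $\theta$ with $\cos\theta=\sqrt{i(r-j)/(j(r-i))}$.
The link of a vertex $a$ is the spherical join of $Y([\hat0,a])$ and $Y([a,\hat1])$.
(See \cite{BM,HKS}.)

The three elements and their pairwise joins form a hexagon in $Y(L)$, of length $6\arccos(1/\sqrt3)<2\pi$.
At a vertex of rank $2$, its two directions are distinct points of a discrete join factor, so they make an angle of~$\pi$.
At a vertex $a$ of rank $1$, the link is the bipartite graph $Y([a,\hat1])$, whose edges have length $\pi/3$.
The two directions are vertices of equal rank with join $\hat1$, so no path of fewer than four edges connects them.
Thus the hexagon is a closed local geodesic shorter than $2\pi$.
It follows that $Y(L)$ is not CAT(1) and that $X(L)$ is not CAT(0) \cite[II.1.4 and II.3.14]{BH}.
\end{proof}

For graphs with no $K_4$ minor, this is the only obstruction.
The graphs which escape it are the ring graphs of~\cite{GRV}.

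\begin{cor}\label{series parallel}
Let $G$ be a simple graph with no $K_4$ minor.
Then $K(L_G)$ is {\rm CAT(0)} if and only if no induced subgraph of $G$ is a subdivision of $K_{2,3}$.
\end{cor}
\begin{proof}
If there is such a subgraph, then $L_G$ has an interval isomorphic to the bond lattice of $K_{2,3}$.
In that lattice, consider the three partitions which split off a single vertex of degree two.
They have rank $3$, their pairwise meets have rank $2$, and their meet is $\hat0$.
So Lemma~\ref{spindle} applies.

Suppose there is no such subgraph.
The cycle space of any flat is spanned by chordless cycles of $G$, so it suffices to show that the chordless cycles are linearly independent.
We argue by induction on the number of vertices.
If $G$ is the union of two smaller induced subgraphs which meet in at most one vertex or in one edge, then each chordless cycle lies in one of them.
Their cycle spaces meet trivially, and we are done.
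The claim is also clear if $G$ is a cycle or has at most two vertices.

In the remaining case, $G$ is $2$-connected and is not a cycle.
So it contains three internally disjoint paths between two vertices $a$ and~$b$.
Since there is no $K_4$ minor, the nonempty interiors of these paths lie in different components of $G\setminus\set{a,b}$.
At least two are nonempty, so $\set{a,b}$ separates~$G$.
The case where $ab$ is an edge has been handled, so all three are nonempty.
Shortest paths from $a$ to $b$ through the three components now form an induced subdivision of $K_{2,3}$, a contradiction.
\end{proof}

\section{Planar configurations}\label{planar}
This section proves Theorem~\ref{points} and then explains what prevents the method of Section~\ref{proof} from reaching $\NC_n$.

Call $Q\subseteq P$ \emph{closed} if its convex hull contains no other point of~$P$.
In that case $\NC(Q)$ is an interval of $\NC(P)$.
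Call a closed set $\set{a,b,c,d,o}$ of five points \emph{bad} if $\set{a,b,c}$ and $\set{b,c,d}$ are closed, the segments $ab$ and $cd$ are disjoint, the segment $bc$ contains no other point of $P$, and $o$ is in the convex hull of the other four points.
The partitions given by the segments $ab$, $bc$ and $cd$ then satisfy the hypothesis of Lemma~\ref{spindle}.

\begin{proof}[Proof of Theorem~\ref{points}]
If $P$ is collinear, then $\NC(P)$ is Boolean and its orthoscheme complex is a cube.
Suppose $P$ consists of points $p_1,\ldots,p_k$, in order along a line, and one further point~$p$.
Let $B_i$ be the Boolean lattice generated by the segments $p_jp_{j+1}$ and the segment $pp_i$.
Every chain lies in some $B_i$: choose $p_i$ in the first nonsingleton block containing~$p$.
Each $X(B_i)$ is a Euclidean space, with coordinates $y_j$ for the segments $p_jp_{j+1}$ and $s$ for the segment $pp_i$.
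For $i<j$, the spaces $X(B_i)$ and $X(B_j)$ meet where $s\ge\max(y_i,\ldots,y_{j-1})$.
Thus $X(\NC(P))$ is built by gluing each $X(B_{i+1})$ to $X(B_i)$ along the half-space $s\ge y_i$.
It is CAT(0) by Reshetnyak's gluing theorem \cite[II.11.1]{BH}.

Now suppose that every line misses at least two points of~$P$.
We find a bad set in each of three cases.

First, suppose some line contains three consecutive points $a,o,d$ of $P$ and has at least two points of $P$ strictly on one side.
Choose distinct $b,c$ on that side so that the hull of $a,b,c,d$ contains as few points of $P$ as possible.
One of $b,c$ is a vertex of this hull, and any sixth point in the hull could replace that vertex and lower the count.
So $\set{a,b,c,d,o}$ is closed.
The hulls of $\set{a,b,c}$ and $\set{b,c,d}$ meet the line only at $a$ and at $d$, so these sets are closed too.
Name $b$ and $c$ so that $|ab|+|cd|$ is as small as possible.
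The four points are not collinear, so the triangle inequality shows that $ab$ and $cd$ are disjoint.
The set is bad.

Second, suppose some line contains at least three points of $P$ and has exactly one point on each side, say $a$ and~$d$.
The line then contains at least five points of~$P$.
One of the two closed half-lines starting where the segment $ad$ crosses it contains at least three.
Let $o,b,c$ be the first three on that half-line.
Then $\set{a,b,c,d,o}$ is bad.

Third, suppose no three points are collinear.
Given a closed set of at least six points which is not in convex position, we can delete a vertex of its hull and keep both properties.
Indeed, if the hull has at least four vertices, keep three whose triangle contains an interior point.
If the hull is a triangle, then one interior point lies in a triangle formed by another interior point and two vertices, and we delete the third vertex.
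So there is a closed set of five points, with one point $o$ in the hull of the other four.
If those four are in convex position, the two triangles on them which miss $o$ share a side $bc$ of the quadrilateral, and we name the points $a,b,c,d$ in cyclic order.
Otherwise one of them, $b$, lies inside the triangle on the others, which we name so that $o$ lies in the triangle $abd$.
In both cases the set is bad.
\end{proof}

\begin{remark}\label{limits}
Two features of $\NC_n$ lie outside the reach of Section~\ref{proof}, and both appear when $n=4$.
The four triangles on the vertices of a quadrilateral are linearly dependent cycles, so the set of all chords has no face basis.
Also, the crossing chords $13$ and $24$ have a join of rank $3$, and the analog of Lemma~\ref{optimal}(ii) fails.
Along the geodesic in $K(\NC_4)$ between these two chords, the level at which $1$ and $3$ merge is $0$, $\frac23$ and $1$ at times $0$, $\frac12$ and~$1$.

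Nor can Corollary~\ref{noncrossing} be combined directly with the gluing theorem, because the subcomplexes $K(L_G)$ need not be convex.
If $G$ is the quadrilateral with diagonal $13$, the partitions $124|3$ and $234|1$ are at distance $4\pi/3$ in $Y(L_G)$ but at distance $2\pi/3$ in $Y(\NC_4)$.
Thus the results above leave the curvature of $K(\NC_n)$ undecided.
\end{remark}

\end{document}
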